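\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\vol}{vol}

\title{\Large\scshape An elementary proof of the Hasse principle\\
for intersections of two quadrics in $\bbP^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molyakov proved that smooth proper models of geometrically integral,
non-conical intersections of two quadrics in $\bbP^7$ over a number field
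satisfy the Hasse principle. We give a short proof of this theorem, including
the smooth case due to Heath-Brown. It uses only the classical theory of
quadratic forms, Dirichlet's theorem on primes and Hilbert's irreducibility
theorem.
\end{abstract}

\section*{Introduction}

A variety over a number field $k$ can have a rational point only if it has
points over all completions of $k$. The \emph{Hasse principle} holds when this
condition is also sufficient. For a singular variety, the natural question is
whether the principle holds for its smooth proper models.

Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS} conjectured a
positive answer for geometrically integral, non-conical intersections of two
quadrics in $\bbP^n$ with $n\geqslant6$, and proved it for $n\geqslant8$. For
$n=7$, the smooth case was settled by Heath-Brown \cite{HB} and reproved by
Colliot-Th\'el\`ene \cite{CT}. The general case is due to Molyakov \cite{Mo}.
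Very recently Wei \cite{Wei} has obtained the case $n=6$. This note gives a
simpler proof of Molyakov's result, which appears below as
Theorem~\ref{main}.

\begin{theorem*}
Let $X\subset\bbP^7_k$ be a complete intersection of two quadrics over a number
field $k$. If $X$ is geometrically integral and is not a cone, then the Hasse
principle holds for every smooth proper model of $X$.
\end{theorem*}

The existing proofs build on substantial earlier theorems. Heath-Brown
combines a long local analysis with results of \cite{CSS}. The proofs in
\cite{CT,Mo,Wei} use Salberger's Hasse principle for intersections containing a
conic \cite{Sl93} and Lichtenbaum's period-index theorem \cite{Li}. Those in
\cite{Mo,Wei} also use the fibration theorem of Harpaz and Wittenberg
\cite{HW}. In addition, \cite{Mo} needs the arithmetic of Ch\^atelet surfaces,
of other singular quartic surfaces and of torsors under tori, while \cite{Wei}
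needs a study of the Brauer group of a variety of planes. None of these is used
here. The only Hasse principle we assume is the one for a single quadratic
form. We do not recover the case $n=6$.

Our argument rests on one statement about families of conics with irreducible
discriminant (Proposition~\ref{conics}): local solubility gives a solution over
an extension of odd degree. We prove it directly, by a simple version of
Salberger's substitute for Schinzel's hypothesis \cite{Sl88,CSD}. By the
theorems of Amer--Brumer and Springer, a point of odd degree on $X$ gives a
rational point.

As in \cite{Mo}, we call $X$ \emph{regular} if all forms in its geometric pencil
have rank at least $7$. Linear algebra shows that a regular $X$ without rational
points is smooth (Lemma~\ref{structure}), so singularities cause no work in
this case. We follow \cite{HB,CT} in finding a quadric of the pencil that
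contains a plane, and \cite{CSS,Sl93} in projecting from this plane. Two steps
appear to be new. The local existence of the plane follows from the positivity
of a $p$-adic volume (Lemma~\ref{four}). The discriminant of the resulting
family of conics is irreducible because a proper factor would be a totally
indefinite quadratic form in five variables, and a zero of it would give a
point of $X$.

In the \emph{irregular} case we use the projections determined by the radicals
of the degenerate forms, as is done in \cite{CSS,Mo,Wei}. In affine coordinates
they present $X$ by a single equation $\psi(u)+F(s)=0$ over an extension of $k$.
Proposition~\ref{conics}, or just the Hasse--Minkowski theorem, then applies.

\subsection*{Conventions}
\begin{itemize}
\item $k$ is a number field, $\bar k$ an algebraic closure, and $k_v$ the
completion at a place $v$.
\item The symmetric bilinear form attached to a quadratic form $q$ is written
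$q(x,y)$, so that $q(x,x)=q(x)$.
\item $H$ is the hyperbolic plane. A form \emph{contains $mH$} if the sum of $m$
copies of $H$ is an orthogonal summand of it.
\item $X\subset\bbP^7_k$ is defined by quadratic forms $f,g$ on $V=k^8$. Its
\emph{pencil} consists of the forms $af+bg$ with $(a,b)\in k^2\setminus\{0\}$.
For the \emph{geometric pencil} we allow $a,b\in\bar k$.
\end{itemize}

\section{Preliminaries}

\subsection*{Local-global principles}

We use weak approximation and the following classical facts. For the first
three, see \cite[Chapter~VI]{Lam}.

\begin{itemize}
\item[(F1)] \emph{Local forms.} Over a local field of characteristic $0$, the
isometry class of a nondegenerate form is a locally constant function of its
coefficients. Over a $p$-adic field, forms in at least five variables are
isotropic. There is exactly one anisotropic form in four variables, and its
determinant is a square. If $p\neq2$, an integral form whose reduction has rank
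at least $2m+1$ contains $mH$.

\item[(F2)] \emph{Hasse--Minkowski.} A nondegenerate form over $k$ that contains
$mH$ over every $k_v$ contains $mH$ over $k$.

\item[(F3)] \emph{Reciprocity.} A nondegenerate ternary form over $k$ that is
isotropic at all places, with at most one exception, is isotropic over $k$.

\item[(F4)] \emph{Dirichlet.} Let $E$ be a number field and $S$ a finite set of
finite places of $E$. There is $\xi\in E^*$ that is arbitrarily close to given
elements of $E_w^*$ for $w\in S$, has given signs at the real places, and whose
divisor outside $S$ is a single prime of absolute degree one. (This follows from
weak approximation and the existence of such primes in every ray class
\cite[VII, \S13]{Ne}.)

\item[(F5)] \emph{Hilbert.} Let $D\in k[s,w_1,\dots,w_m]$ be irreducible and of
positive degree in $s$. For any finite set $S$ of places, the points $a\in k^m$
with $D(s,a)$ irreducible are dense in $\prod_{v\in S}k_v^m$
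\cite[\S\S3.3--3.5]{Se}.
\end{itemize}

\subsection*{Families of conics}

Let $L/k$ be a finite extension and let $\varphi$ be a ternary quadratic form
with coefficients in $L[s_1,\dots,s_m]$. Put
\[
D=\Nm_{L/k}(\det\varphi)\in k[s_1,\dots,s_m].
\]
For a field $K\supset k$, call $a\in K^m$ \emph{good} if $D(a)\neq0$ and the
specialization $\varphi_a$ is isotropic over each field factor of
$L\otimes_kK$. By (F1), the good points of $k_v^m$ form an open set.

The idea of the next proof is to make $D$ take a prime value and to apply
reciprocity at that prime. It goes back to Hasse and, under Schinzel's
hypothesis, to \cite{CS}. The idea of finding the prime value over an extension
of $k$ is Salberger's \cite{Sl88}.

\begin{proposition}\label{conics}
Suppose that $D$ is irreducible over $k$ and that there is a good point over
every $k_v$. Then there is a good point over an extension of $k$ of odd degree.
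\end{proposition}

\begin{proof}
\emph{Reduction to one variable.} By weak approximation and a translation, we
may assume that $0$ is good at all archimedean places. Then $D(0)\ne0$, so by
(F1) the point $0$ is good outside a finite set $\Sigma$ of places. The
polynomial $D(sw_1,\dots,sw_m)$ is irreducible in $k[s^{\pm1},w]$, being the
image of $D(w)$ under an automorphism. It is not divisible by $s$, so it is
irreducible in $k[s,w]$. By (F5) there is $a\in k^m$, good at the places of
$\Sigma$, such that $D(sa)$ is irreducible. Restricting to the line
$s\mapsto sa$, we may assume that $m=1$, with $0$ still good at the archimedean
places.

\emph{Construction of the extension.} Write $D=cP$ with $P$ monic of degree $n$,
and put $E=k[s]/(P)=k(\alpha)$. Note that $\alpha\neq0$. Choose a finite set $S$
of finite places so large that the ring $\cO$ of $S$-integers of $k$ has the
following properties: $2c\in\cO^*$ and $2\in\cO^*$; the integral closure of
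$\cO$ in $E$ is $\cO[\alpha]$; the coefficients of $\varphi$ are integral
over~$\cO$.

For $v\in S$, choose a monic $R_v\in k_v[s]$ of degree $2n+3$ whose roots are
distinct good points of $k_v$. It is coprime to $P$. Write $R_v=r_v+PQ_v$ with
$\deg r_v<n$. By (F4) there is $r\in\cO[s]$ of degree less than $n$, close to
$r_v$ for all $v\in S$, such that
\[
r(\alpha)/\alpha \text{ is totally positive},\qquad
\Nm_{E/k}(r(\alpha)) \text{ generates a prime ideal of }\cO.
\]
By the Chinese remainder theorem, $\cO$ is dense in $\prod_{v\in S}k_v$. So there
is a monic $Q\in\cO[s]$ of degree $n+3$ close to all the $Q_v$. Put
\[
R=r+PQ+MsP^2,
\]
where $M$ is a large positive integer that is $v$-adically small for $v\in S$.
Then $R\in\cO[s]$ is monic of degree $2n+3$ and coprime to $P$.

For $v\in S$, the polynomial $R$ is close to $R_v$, so all its roots lie in $k_v$
and are good. For $v$ real, choose $\varepsilon>0$ such that the interval
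$(-\varepsilon,\varepsilon)$ consists of good points. The function $(r+PQ)/s$ is
positive at the real roots of $P$ and for large $|s|$. Hence the set where
$|s|\geqslant\varepsilon$ and $(r+PQ)/s\leqslant0$ is compact and contains no
root of $P$. For $M$ large, it follows that $R/s>0$ whenever
$|s|\geqslant\varepsilon$. So all real roots of $R$ are good.

\emph{Solubility.} Let $\tau$ be a root of an irreducible factor of $R$ of odd
degree, and put $k'=k(\tau)$. The form $\varphi_\tau$ over $L\otimes_kk'$ is
nondegenerate, and its coefficients are integral over $\cO$. By the previous
paragraph, it is isotropic at the archimedean places and at the places above
$S$. The norm of $\det\varphi_\tau$ down to $k$ is $\Nm_{k'/k}(cP(\tau))$. In
$\cO$ this element divides the resultant
\[
\operatorname{Res}(R,P)=\pm\Nm_{E/k}(r(\alpha)),
\]
which is prime. Thus $\det\varphi_\tau$ is a unit at all the remaining places,
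with at most one exception. By (F1) and (F3), $\varphi_\tau$ is isotropic over
each factor of $L\otimes_kk'$.
\end{proof}

\subsection*{Intersections of two quadrics}

The following statement is \cite[Theorem~17.14 and Corollary~18.5]{EKM}.

\begin{theorem}[Amer--Brumer, Springer]\label{ABS}
Two quadratic forms $f,g$ have a common nontrivial zero over $k$ if and only if
$f+tg$ is isotropic over $k(t)$. If they have one over an extension of odd
degree, then they have one over $k$.
\end{theorem}

\begin{definition}
We call $X\subset\bbP^7_k$ \emph{admissible} if it is a geometrically integral
complete intersection of two quadrics with a smooth $k_v$-point for every $v$.
\end{definition}

An admissible $X$ remains admissible over any finite extension of $k$. By the
implicit function theorem, each $X(k_v)$ is Zariski dense in $X$. The
homogeneous ideal of $X_{\bar k}$ is $(f,g)$, so $X_{\bar k}$ lies in no
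hyperplane. In particular every form in the pencil has rank at least $3$.

The next lemma (compare \cite[Proposition~2.1]{CSS}) shows that it is enough to
find any rational point on $X$.

\begin{lemma}\label{smoothpoint}
If $X$ is admissible, is not a cone and has a $k$-point, then it has a smooth
$k$-point.
\end{lemma}

\begin{proof}
Suppose that $(1:0:\dots:0)$ is a singular point of $X$. The coefficients of
$x_0$ in $f$ and $g$ are then linearly dependent linear forms. They are not both
zero, since $X$ is not a cone. So we may assume that
$f=x_0x_1+f_1(x_1,\dots,x_7)$ and $g=g(x_1,\dots,x_7)$. The open subset
$x_1\neq0$ of $X$ is isomorphic to an open subset of the quadric $g=0$ in
$\bbP^6$. This quadric has rank at least $3$ and has smooth points over all
$k_v$. By (F2) it has a smooth $k$-point, so it is $k$-rational. Hence $X(k)$ is
Zariski dense in $X$.
\end{proof}

We shall argue by contradiction, using the following description of pencils
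without rational zeros. It belongs to the classical theory of pairs of forms;
see \cite{Wa}.

\begin{lemma}\label{structure}
Suppose that $X(k)=\varnothing$. Then the pencil contains a nondegenerate form.
Take it as $g$, and define $T\in\operatorname{End}(V)$ by $f(x,y)=g(Tx,y)$.
\begin{itemize}
\item[(i)] Every $T$-stable subspace $U$ has a $T$-stable complement that is
orthogonal to $U$ for both $f$ and $g$. The multiplicity of a root $\theta$ of
$\det(f-tg)$ equals the corank of $f-\theta g$.
\item[(ii)] Let $\theta$ be a multiple root, put $L=k(\theta)$, and let
$\lambda\colon L\to k$ be a nonzero linear form. There are a decomposition
$V=L^2\oplus W$ and a nondegenerate binary form $\psi$ over $L$ such that
\[
g(u+w)=\lambda(\psi(u))+g(w),\qquad f(u+w)=\lambda(\theta\psi(u))+f(w).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{ABS}, $f+tg$ is anisotropic, so its determinant is not
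identically zero. This gives the first assertion.

(i) As $T$ is self-adjoint for $g$, the $g$-orthogonal $U^\perp$ is $T$-stable.
If $x\in U\cap U^\perp$, then $g(x)=0$ and $f(x)=g(Tx,x)=0$, so $x=0$. Thus
$U^\perp$ is the required complement. It follows that $T$ is semisimple, hence
diagonalizable over $\bar k$. This gives the statement on multiplicities.

(ii) Let $p$ be the minimal polynomial of $\theta$. Then $\ker p(T)$ is an
$L$-vector space on which $\theta$ acts as $T$. By (i) its dimension is at least
$2$. Choose a subspace $U\simeq L^2$ and put $W=U^\perp$. For $u,u'\in U$ define
$\psi(u,u')\in L$ by
\[
\lambda(a\,\psi(u,u'))=g(au,u')\quad\text{for all }a\in L.
\]
This pairing is symmetric and $L$-bilinear because $L$ acts by self-adjoint
operators. It is nondegenerate because $g|_U$ is.
\end{proof}

\section{The regular case}

Call the pencil \emph{separable} if $\det(af+bg)$ has eight distinct geometric
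zeros in $\bbP^1$. (This is equivalent to the smoothness of $X$.) By
Lemma~\ref{structure}(i), a regular $X$ without $k$-points has a separable
pencil. Conversely, a form of corank $r$ gives a zero of order at least $r$, so
all forms in a separable pencil have rank at least $7$.

\subsection*{Local existence of a plane}

Let $K$ be a $p$-adic field with ring of integers $\cO$ and uniformizer $\pi$.
Normalize Haar measure by $\vol(\cO)=1$. Fix an additive character $\chi$ that is
trivial on $\cO$ but not on $\pi^{-1}\cO$. For a form $q$ in four variables, put
\[
G_m(q)=\int_{\pi^{-m}\cO^4}\chi(q(x))\,dx.
\]
If $q$ is nondegenerate, then
\begin{equation}\label{gauss}
|G_m(q)|\leqslant|\det 2q|^{-1/2}\ \text{ for all }m,\qquad
G_m(q)=\gamma(q)\,|\det 2q|^{-1/2}\ \text{ for large }m.
\end{equation}
To see the inequality, let $\Lambda=\pi^{-m}\cO^4$ and let $\Lambda'$ be its dual
lattice for $2q(x,y)$. Then
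\[
|G_m(q)|^2=\int_\Lambda\chi(q(y))\int_\Lambda\chi(2q(x,y))\,dx\,dy
\leqslant\vol(\Lambda)\vol(\Lambda')=|\det2q|^{-1}.
\]
The equality in \eqref{gauss} is the usual formula for the Weil index
$\gamma(q)$. We need three of its standard properties
\cite[nos.~24--28]{Weil}. It equals $1$ if $q$ is hyperbolic, and $-1$ if $q$ is
anisotropic. For $c\in K^*$ one has $\gamma(cq)=(c,\det q)\gamma(q)$, where
$(\cdot,\cdot)$ is the Hilbert symbol. All of this includes the case $p=2$.

\begin{lemma}\label{four}
Let $f,g$ be forms in four variables over $K$, with $f$ anisotropic. For some
$(a,b)\in K^2\setminus\{0\}$, the form $af+bg$ vanishes on a subspace of
dimension $2$.
\end{lemma}

\begin{proof}
Since $\bbP^1(K)$ and the Grassmannian are compact, the set of $g$ for which the
conclusion holds is closed. So we may assume that $\det(af+bg)$ has four
distinct geometric zeros in $\bbP^1$. The measure
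\[
d\mu=|\det 2(af+bg)|^{-1/2}\,da\,db
\]
is then finite on the compact set $A=\cO^2\setminus\pi^2\cO^2$.

By orthogonality of characters,
\[
I_m:=\int_{\cO^2}G_m(af+bg)\,da\,db
=\vol\{x\in\pi^{-m}\cO^4: f(x),g(x)\in\cO\}.
\]
Since $G_m(\pi^2q)=|\pi|^{-4}G_{m-1}(q)$, the same integral over $\pi^2\cO^2$
equals $I_{m-1}$. The integral over $A$ is therefore $I_m-I_{m-1}\geqslant0$.
By \eqref{gauss} and dominated convergence,
\[
I:=\int_A\gamma(af+bg)\,d\mu\geqslant0.
\]

The measure $\mu$ is invariant under scaling of $(a,b)$ by $K^*$. The integrand
is invariant under $\pi^{2\bbZ}$, and both $A$ and $cA$ are fundamental domains
for this group in $K^2\setminus\{0\}$. Hence, for every $c\in K^*$,
\[
I=\int_{cA}\gamma(af+bg)\,d\mu=\int_A\bigl(c,\det(af+bg)\bigr)\,\gamma(af+bg)\,d\mu.
\]
Averaging over $c\in K^*/K^{*2}$ removes the forms of nonsquare determinant.
Those of square determinant are hyperbolic or anisotropic. Thus
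$I=\mu(A^+)-\mu(A^-)$, where $A^+$ and $A^-$ are the parts of $A$ on which
$af+bg$ is hyperbolic and anisotropic, respectively. The set $A^-$ is open and
contains $(1,0)$. So $\mu(A^+)\geqslant\mu(A^-)>0$, and $A^+$ is not empty.
\end{proof}

\begin{remark}
The lemma can also be deduced from Lichtenbaum's theorem \cite{Li}, in the
manner of \cite{CV,CT}. A ruling of the quadric $f=0$ cuts out a
Galois-invariant divisor class of degree $2$ on the genus one curve $f=g=0$.
Since period equals index, the curve has an effective $K$-divisor of degree $2$.
The line spanned by this divisor lies on a quadric of the pencil.
\end{remark}

We now recover the local theorem of \cite{HB,CT}. As in \cite{CT}, we work in
the tangent space at a point.

\begin{proposition}\label{padic}
Let $f,g$ span a separable pencil in eight variables over $K$, with a common
zero $x\in K^8\setminus\{0\}$. Then some nondegenerate form in the pencil
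contains $3H$.
\end{proposition}

\begin{proof}
By (F1), a nondegenerate form in eight variables that does not contain $3H$ is
isometric to $2H\perp N$, with $N$ anisotropic, and has square determinant. If
$\det(af+bg)$ has a zero in $\bbP^1(K)$, this zero is simple. The determinant
then takes a value of odd valuation nearby, and we are done. So we may assume
that all forms in the pencil over $K$ are nondegenerate, and that
$f\simeq2H\perp N$.

We work with orthogonality for $f$. Define $y$ by $f(y,\cdot)=g(x,\cdot)$. A
nondegenerate isotropic space is spanned by its isotropic vectors, so each of
its vectors lies in a hyperbolic plane. Choose a hyperbolic plane $H_1$
containing $x$. Then choose a hyperbolic plane $H_2\subset H_1^\perp$ containing
the projection of $y$ to $H_1^\perp$. On $W=(H_1\oplus H_2)^\perp$ we have
$f|_W\simeq N$ and $f(x,W)=g(x,W)=0$. By Lemma~\ref{four}, some form in the
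pencil vanishes on a two-dimensional subspace $W'\subset W$. It then vanishes on
$Kx\oplus W'$. Being nondegenerate, it contains $3H$.
\end{proof}

\subsection*{The real places}

The following argument is Mordell's; compare \cite[\S10]{CSS} and
\cite[Lemma~12.1]{HB}. We shall need four hyperbolic planes here, rather than
three.

\begin{proposition}\label{real}
A separable real pencil in eight variables contains a form isometric to $4H$.
\end{proposition}

\begin{proof}
Let $(a,b)$ move along the unit circle. Where $af+bg$ is nondegenerate, its
signature is even and locally constant. It changes by at most $2$ across a
degenerate form, since that form has rank $7$. It takes opposite values at
antipodal points, so it takes the value $0$.
\end{proof}

\subsection*{The end of the proof}

\begin{proposition}\label{regular}
If $X$ is admissible and regular, then $X(k)\neq\varnothing$.
\end{proposition}

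\begin{proof}
Suppose that $X(k)=\varnothing$. Then the pencil is separable.

\emph{Choice of a quadric.} Let $S$ be a finite set of places, containing the
archimedean and dyadic ones, outside which $f,g$ are integral and the reduced
pencil is separable. For $v\notin S$, every form in the pencil has a scalar
multiple whose reduction has rank at least $7$. So it contains $3H$ over $k_v$,
by (F1).

By Propositions~\ref{padic} and~\ref{real} and (F1), for each $v\in S$ there is a
nonempty open set of $t\in k_v$ for which $f-tg$ is nondegenerate, contains $3H$,
and is hyperbolic if $v$ is real. Applying (F5) to $s^2-\det(f-tg)$, we find
$t\in k$ in all these sets such that $\det(f-tg)$ is not a square. Replace $f$
by $f-tg$. By (F2), in suitable coordinates
\[
f=x_1y_1+x_2y_2+x_3y_3+\kappa(z_1,z_2),
\]
where the binary form $\kappa$ is irreducible over $k$ and indefinite at every
real place.

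\emph{A family of conics.} For $w=(y,z)$ put $\ell(w)=(y_1,y_2,y_3,\kappa(z))$.
If $\ell(w)\ne0$, then
\[
\Pi_w=\{(x,cy,cz):\ x_1y_1+x_2y_2+x_3y_3+c\kappa(z)=0\}
\]
is a subspace of dimension $3$ on which $f$ vanishes. Let $B(w)$ be the
$4\times4$ Gram matrix of the form $(x,c)\mapsto g(x,cy,cz)$, and put
\[
\Delta(w)=\ell(w)\operatorname{adj}(B(w))\,\ell(w)^{t}.
\]
Up to a nonzero factor, $\Delta(w)$ is the determinant of $g|_{\Pi_w}$. When
$y_1=1$, it is exactly the determinant of the form $\varphi_w(x_2,x_3,c)$
obtained from $g|_{\Pi_w}$ by eliminating $x_1$.

For $i,j\leqslant3$, the entries $(i,j)$, $(i,4)$ and $(4,4)$ of
$\operatorname{adj}B(w)$ are homogeneous in $w$ of degrees $2$, $1$ and $0$.
Hence $\Delta$ is a quartic form in five variables, and
$\Delta(0,z)=\delta\kappa(z)^2$ for some $\delta\in k$.

\emph{The discriminant is irreducible.} Let $w\in k^5\setminus\{0\}$. Then
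$\ell(w)\neq0$, and $g|_{\Pi_w}$ is anisotropic because $X(k)=\varnothing$. So
$\Delta(w)\neq0$. In particular $\delta\neq0$. If $\Delta$ were reducible, it
would have a homogeneous factor $\Delta_1$ of degree $1$ or $2$. Since
$\Delta_1(0,z)$ divides $\kappa^2$, it would be a nonzero scalar multiple of
$\kappa$. Thus $\Delta_1$ would be a quadratic form in five variables,
indefinite at every real place. By (F1) and (F2) it would have a zero in
$k^5\setminus\{0\}$, which is impossible. So $\Delta$ is irreducible, and hence
so is $\det\varphi=\Delta|_{y_1=1}$.

\emph{Local solubility.} If $w\in\bar k^5$ satisfies $y_1\Delta(w)\ne0$, the
smooth conic $X\cap\bbP(\Pi_w)$ has a point with $c\neq0$. So $y_1\Delta(y,z)$
does not vanish identically on $X$. By Zariski density, for every $v$ there is a
point of $X(k_v)$ with $y_1=1$ and $\Delta(y,z)\neq0$. It gives a zero of
$\varphi_{(y,z)}$ with $c=1$.

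Proposition~\ref{conics}, with $L=k$ and the variables $y_2,y_3,z_1,z_2$, now
gives a point of $X$ over an extension of odd degree. This contradicts
Theorem~\ref{ABS}.
\end{proof}

\section{The irregular case}

Now the geometric pencil contains a form of rank at most $6$, and we argue
according to its field of definition. We use Proposition~\ref{conics} through
the following consequence.

\begin{lemma}\label{binary}
Let $L/k$ be a finite extension, $\psi$ a nondegenerate binary form over $L$, and
$F\in L[s_1,\dots,s_m]$ a polynomial whose norm $\Nm_{L/k}F$ is irreducible over
$k$. Let $Y$ be the $k$-variety whose points over a $k$-algebra $K$ are the
solutions of
\[
\psi(u)+F(s)=0,\qquad u\in(L\otimes_kK)^2,\quad s\in K^m.
\]
Suppose that $X$ is admissible, and that $Y$ is isomorphic to an open subset of
$X$ or to the affine cone over $X$. Then $X(k)\ne\varnothing$.
\end{lemma}

\begin{proof}
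Over $\bar k$ the equation is soluble for every $s$, so $\Nm_{L/k}F$ does not
vanish identically on $Y$. Each $Y(k_v)$ is Zariski dense in $Y$. Hence
$\varphi=\psi\perp\langle F\rangle$ has a good point over each $k_v$. By
Proposition~\ref{conics} it has a good point $s$ over an extension $k'/k$ of odd
degree. Since $\psi$ is nondegenerate, it represents the unit $-F(s)$ of
$L\otimes_kk'$. We obtain two distinct points $(\pm u,s)$ of $Y(k')$, and so, in
either case, a point of $X(k')$. Now apply Theorem~\ref{ABS}.
\end{proof}

\subsection*{A rational form of rank $\leqslant6$}

The next two propositions reprove cases of \cite[Proposition~3.14 and
Theorem~9.5]{CSS}. Both proofs use the following normal form.

Suppose that $X$ is admissible, that $X(k)=\varnothing$, and that $f$ has a
radical $U$ of dimension $r\geqslant2$. Take $g$ nondegenerate.
Lemma~\ref{structure}(i), applied to $U=\ker T$, gives $V=U\oplus W$, and $X$ has
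equations
\[
f(w)=0,\qquad g(u)+g(w)=0.
\]
The forms $f|_W$ and $\psi=g|_U$ are nondegenerate. By Zariski density, $X$ has
$k_v$-points with $w\ne0$ for all $v$. So $f|_W$ is isotropic by (F2). Write
$f|_W=w_0w_1-h(w_2,\dots,w_{7-r})$, where $h$ has rank $6-r\geqslant1$. The open
subset $w_0\neq0$ of $X$ is then given by
\begin{equation}\label{affine}
\psi(u)+F(s)=0,\qquad\text{where }F(s)=g|_W(1,h(s),s).
\end{equation}
The polynomial $F$ has no zero in $k^{6-r}$, since a zero would give a $k$-point
with $u=0$.

\begin{proposition}\label{rank5}
If $X$ is admissible and its pencil contains a form of rank at most $5$, then
$X(k)\neq\varnothing$.
\end{proposition}

\begin{proof}
Otherwise we have \eqref{affine} with $r\geqslant3$. Outside a finite set $S$ of
places, $\psi$ is isotropic and so represents every scalar. For $v\in S$, Zariski
density gives a $k_v$-solution $(u_v,s_v)$ with $F(s_v)\neq0$. Choose
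$s\in k^{6-r}$ close to these $s_v$. Then $\psi$ represents $-F(s)$ over every
completion, hence over $k$ by (F2). This is a contradiction.
\end{proof}

\begin{proposition}\label{rank6}
If $X$ is admissible and its pencil contains a form of rank $6$, then
$X(k)\neq\varnothing$.
\end{proposition}

\begin{proof}
Otherwise we have \eqref{affine} with $r=2$. By Lemma~\ref{binary} with $L=k$, it
suffices to show that $F$ is irreducible. The quartic part of $F$ is $g(e)h^2$,
where $e=(0,1,0,\dots,0)\in W$. Here $g(e)\neq0$ because $f(e)=0$. Having no
rational zero, $F$ has no factor of degree $1$.

Suppose that $F=F_1F_2$ with both factors of degree $2$. The form $h$ has rank
$4$ and is therefore irreducible, so the quadratic part of each $F_i$ is a
multiple of $h$. Thus $F_i=l_i(1,h(s),s)$ for a linear form $l_i$ on $W$. The
form $g|_W-l_1l_2$ vanishes on a dense subset of the quadric $f|_W=0$, so it
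equals $cf|_W$ for some $c\in k$. Then $g-cf=\psi\perp l_1l_2$ has rank at most
$4$. By Proposition~\ref{rank5} this contradicts $X(k)=\varnothing$.
\end{proof}

\subsection*{Two conjugate forms of rank $\leqslant6$}

\begin{proposition}\label{deg2}
Let $X$ be admissible and $g$ nondegenerate. If $\det(f-tg)$ has a multiple root
$\theta$ of degree $2$ over $k$, then $X(k)\neq\varnothing$.
\end{proposition}

\begin{proof}
Suppose that $X(k)=\varnothing$. Apply Lemma~\ref{structure}(ii) with
$\lambda(a+b\theta)=b$; here $\dim W=4$. Let $\theta'$ be the conjugate of
$\theta$. Then $\lambda(\theta\xi)-\theta'\lambda(\xi)=\xi$ for all $\xi\in L$.
The two equations $f=g=0$ amount to the single $L$-valued equation
$f-\theta'g=0$. So the affine cone over $X$ is given by
\[
\psi(u)+F(w)=0,\qquad\text{where }F=(f-\theta'g)|_W\in L[w_1,\dots,w_4].
\]
The form $F$ has no zero in $k^4\setminus\{0\}$, whereas every linear form with
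coefficients in $L$ has one. Hence $F$ is irreducible over $L$.

If $F$ were proportional to its conjugate, then $f|_W$ and $g|_W$ would be
linearly dependent. Some form in the pencil would have $W$ in its radical, and so
have rank at most $4$. Proposition~\ref{rank5} excludes this. Therefore
$\Nm_{L/k}F$ is irreducible over $k$, and Lemma~\ref{binary} gives a
contradiction.
\end{proof}

\subsection*{Four conjugate forms of rank $6$}

\begin{proposition}\label{deg4}
Let $X$ be admissible and $g$ nondegenerate. If $\det(f-tg)$ has a multiple root
$\theta$ of degree $4$ over $k$, then $X(k)\neq\varnothing$.
\end{proposition}

\begin{proof}
Suppose that $X(k)=\varnothing$. Apply Lemma~\ref{structure}(ii), taking for
$\lambda$ the coefficient of $\theta^3$ in the basis
$1,\theta,\theta^2,\theta^3$; here $W=0$. The equations
$\lambda(\xi)=\lambda(\theta\xi)=0$ say that $\xi$ lies in the span of $1$ and
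$\theta$. So the affine cone over $X$ is isomorphic to the variety
\[
\psi(u)+s_1+\theta s_2=0.
\]
The norm of $s_1+\theta s_2$ is irreducible because $\theta$ generates $L$.
Lemma~\ref{binary} gives a contradiction.
\end{proof}

\subsection*{The conclusion}

\begin{theorem}\label{main}
Let $X\subset\bbP^7_k$ be a complete intersection of two quadrics over a number
field $k$. If $X$ is geometrically integral and is not a cone, then the Hasse
principle holds for every smooth proper model of $X$.
\end{theorem}

\begin{proof}
Let $\hat X$ be a smooth proper model with points over all $k_v$. These points
are Zariski dense in $\hat X$, so $X$ is admissible.

Suppose that $X(k)=\varnothing$, and take $g$ nondegenerate by
Lemma~\ref{structure}. By Proposition~\ref{regular}, some form $f-\theta g$ with
$\theta\in\bar k$ has rank at most $6$. Then $\theta$ is a multiple root of the
polynomial $\det(f-tg)$ of degree $8$, so $[k(\theta):k]\leqslant4$.
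Propositions~\ref{deg2} and~\ref{deg4} exclude the degrees $2$ and $4$. So the
degree is odd. Propositions~\ref{rank5} and~\ref{rank6}, applied over
$k(\theta)$, give a point of $X$ over that field. This contradicts
Theorem~\ref{ABS}.

Thus $X$ has a $k$-point, and by Lemma~\ref{smoothpoint} it has a smooth one. By
the Lang--Nishimura lemma \cite[Theorem~3.6.11]{Po}, a proper variety that
receives a rational map from a variety with a smooth $k$-point has a $k$-point.
Hence $\hat X(k)\neq\varnothing$.
\end{proof}

\end{document}
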